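# A Short Proof of the Cheu–Ullman Lower Bound for Pan Privacy and Shuffle Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Cheu and Ullman (STOC 2021) showed that selection and parity learning need exponentially more samples in the pan-private and robust shuffle models than in the central model of differential privacy. Their results follow from one theorem, which limits how well a pan-private algorithm can distinguish a random member of a family of distributions from the average of the family. Its proof combines a hybrid argument, a mutual-information inequality for local privacy, and a conversion from approximate to pure privacy.

We prove this theorem in about a page, directly from the definition of privacy. We keep the hybrid argument and replace the other two components with one tracing statistic applied to the internal state. The resulting bound is linear in $\delta$, and it holds on average over the individual members of the family. As a consequence, all five of the original applications follow, in both models, from a single short argument.

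## 1 Introduction

Differential privacy [DMNS06] can be enforced under different assumptions about who is trusted. In the *central model* a curator holds the raw data, while in the *local model* every user randomizes their own record. Two well-studied models lie in between:

- In the *pan-private model* [DNP+10, AJM20], a curator reads the records one at a time. Privacy must survive one exposure of the curator's memory.
- In the *shuffle model* [CSU+19, EFM+19], users send randomized messages through an anonymizing channel. A protocol is *robust* [BCJM21] if it stays private when a constant fraction of the users drop out.

Cheu and Ullman [CU21] proved that both models are far weaker than the central model on high-dimensional problems. For instance, selecting the best of $d$ attributes takes $\Omega(\sqrt d)$ samples in these models, against $O(\log d)$ centrally. This paper gives an elementary proof of the general theorem behind their separations.

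### 1.1 Results

Let $\{\mathbf P_v\}_{v\in\mathcal V}$ be a finite family of distributions on $\mathcal X$. Let $V$ be uniform on $\mathcal V$, and let $\mathbf U=\mathbb E[\mathbf P_V]$ be the average of the family. We write $\mathbf P_V^n$ for the result of drawing $V$ once and then taking $n$ independent samples from $\mathbf P_V$. The relevant parameter is the $(\infty\to2)$-norm

$$
\nu=\|\{\mathbf P_v\}\|_{\infty\to2}=\sup_{f:\mathcal X\to[-1,1]}\Big(\mathbb E_V\Big[\big(\mathbb E_{\mathbf P_V}f-\mathbb E_{\mathbf U}f\big)^2\Big]\Big)^{1/2}.
$$

**Theorem 1.1** ([CU21, Theorem 3.1]). *Let $M$ be $(\varepsilon,\delta)$-pan-private with $\varepsilon=O(1)$. If $d_{\mathrm{TV}}(M(\mathbf P_V^n),M(\mathbf U^n))$ is at least a positive constant, then*

$$
n\ge 1\Big/O\Big(\varepsilon\nu+\sqrt{\delta\log(|\mathcal V|/\delta)}\Big).
$$

*In particular, $n=\Omega(1/(\varepsilon\nu))$ when $\delta\log(|\mathcal V|/\delta)\ll\varepsilon^2\nu^2$.*

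The condition $\varepsilon=O(1)$ is implicit in [CU21], and Appendix A shows that the statement is false without it. We derive Theorem 1.1 from the following inequality, which holds for all $\varepsilon,\delta\ge0$ (Theorem 3.1):

$$
\mathbb E_{v\sim V}\Big[d_{\mathrm{TV}}\big(M(\mathbf P_v^n),M(\mathbf U^n)\big)\Big]\le n\,(\nu\sinh\varepsilon+2\delta).
$$

It strengthens the original in two ways.

**Dependence on $\delta$.** The term $\sqrt{\delta\log(|\mathcal V|/\delta)}$ becomes $\delta$. The bound $n=\Omega(1/(\varepsilon\nu))$ therefore holds whenever $\delta\ll1/n$, where Theorem 1.1 needs roughly $\delta\ll1/n^2$.

**Tests that depend on $v$.** The average over $v$ is outside the distance, so the inequality covers the test "is the output a correct answer for $\mathbf P_v$?". In [CU21], selection and parity learning each need an auxiliary pan-private algorithm that turns a solver into a distinguisher. No such reduction is needed here.

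### 1.2 Techniques

As in [CU21], we change the inputs from $\mathbf P_v$ to $\mathbf U$ one at a time. When the first $i-1$ inputs come from $\mathbf U$, the $i$-th state is a private function $K$ of the $i$-th input, and $K$ does not depend on $v$.

At this point the original proof passes from the state to the posterior distribution of $V$, and then to mutual information by Pinsker's inequality. It approximates $K$ by a purely private map using a structure theorem of Kairouz, Oh, and Viswanath [KOV15], and controls the approximation error by a coupling and an entropy estimate. Finally it applies an information inequality of Duchi, Jordan, and Wainwright [DJW13].

We use none of these steps. Let $T_v$ be the best test for distinguishing $K(\mathbf P_v)$ from $K(\mathbf U)$, draw $X\sim\mathbf P_V$, and give a record $x$ and a state $s$ the score

$$
h(x,s)=\Pr[s\in T_V\mid X=x]-\Pr[s\in T_V].
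$$

If the state is computed from $X$, the mean score is exactly the average advantage of the tests. If the state is independent of $X$, the score has mean zero and mean absolute value at most $\nu$. Privacy says that these two situations are nearly indistinguishable, so the advantage is $O(\varepsilon\nu+\delta)$.

### 1.3 Related Work

**The Original Proof and Its Uses.** The closest work is [CU21], from which we take the sequence of hybrids, the private map $K$, and the hard distributions. The Fourier calculation for those distributions goes back to statistical query lower bounds [BFJ+94]. Diluting the input to exploit robustness is an idea of Balcer, Cheu, Joseph, and Mao [BCJM21], generalized in [CU21]. Nissim and Yan [NY22] use Theorem 1.1 as a black box to treat realizable parity learning.

**Recent Lower Bounds.** Zhang, Tuo, Ding, Ma, and Wang [ZTD+26] give a lower bound for sparse linear regression in the robust shuffle model with $\delta=o(1/n)$. They reduce to pan-privacy, then bound total variation distances for a specific family using a hybrid argument and Assouad's method. This range of $\delta$ thus has a precedent for that problem. Asi et al. [AFN+26] prove an $\Omega(\sqrt d)$ bound for selection in a different model, with adaptive access to Gaussian aggregates, by information-theoretic methods.

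**Tracing Attacks.** Comparing a score on a record that was used with the score on one that was not is the standard pattern of tracing and score attacks [BUV14, DSS+15, SU17, CWZ23]. The way we compare expectations under $(\varepsilon,\delta)$-privacy is also standard; see Feldman and Steinke [FS17, Lemma A.1]. Cheu and Ullman doubted that tracing could yield their bounds, which are exponentially larger than those in the central model. Our contribution is the choice of the score $h$ and its application to the internal state.

## 2 Preliminaries

### 2.1 Notational Conventions

For a randomized map $K$ and a distribution $\mathbf P$, we write $K(\mathbf P)$ for the output distribution on an input drawn from $\mathbf P$. The positive and negative parts of a function $h$ are $h_+=\max(h,0)$ and $h_-=\max(-h,0)$. All sets and functions are measurable, and the data and state spaces are otherwise arbitrary.

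The total variation distance is $d_{\mathrm{TV}}(\mathbf P,\mathbf Q)=\max_T(\mathbf P(T)-\mathbf Q(T))$. It is convex, satisfies the triangle inequality, and does not increase when the same randomized map is applied to both arguments.

### 2.2 Differential Privacy

**Definition 2.1** ([DMNS06]). A randomized map $K$ is *$(\varepsilon,\delta)$-differentially private* if $\Pr[K(x)\in T]\le e^\varepsilon\Pr[K(x')\in T]+\delta$ for all events $T$ and all inputs $x,x'$ that differ in at most one record.

When the input is a single record, this condition applies to every pair $x,x'$. For a function $g$ with values in $[0,1]$, integrating the condition for the events $\{g>t\}$ over $t\in[0,1]$ gives

$$
\mathbb E[g(K(x))]\le e^\varepsilon\,\mathbb E[g(K(x'))]+\delta. \tag{1}
$$

### 2.3 The Pan-Private Model

An *online algorithm* $M$ computes its $i$-th state from the previous state, the $i$-th record, and fresh randomness. Its output is a randomized function of its last state.

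**Definition 2.2** ([DNP+10, AJM20]). An online algorithm is *$(\varepsilon,\delta)$-pan-private* if, for every $i$, the pair consisting of the $i$-th state and the output is an $(\varepsilon,\delta)$-differentially private function of the stream.

### 2.4 The Shuffle Model

In a *shuffle protocol* $\Pi$, each of $n$ users applies a common randomizer to their record and produces any number of messages. An analyzer computes the output from a uniformly random permutation of all the messages. All parties may use public coins.

**Definition 2.3** ([BCJM21]). The protocol is *$(\varepsilon,\delta,\gamma)$-robustly private* if, for every $i$ with $\gamma n\le i\le n$, the public coins and the shuffled messages of $i$ users together form an $(\varepsilon,\delta)$-differentially private function of those users' records.

We use $\gamma=1/2$. This is a weaker assumption than the $\gamma=1/3$ of [CU21].

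## 3 Main Lower Bound

Let $\{\mathbf P_v\}$, $V$, $\mathbf U$, and $\nu$ be as in Section 1.1, and put

$$
\eta=\nu\sinh\varepsilon+2\delta .
$$

**Theorem 3.1.** *Every $(\varepsilon,\delta)$-pan-private algorithm $M$ satisfies*

$$
d_{\mathrm{TV}}\big(M(\mathbf P_V^n),M(\mathbf U^n)\big)\le\mathbb E_{v\sim V}\Big[d_{\mathrm{TV}}\big(M(\mathbf P_v^n),M(\mathbf U^n)\big)\Big]\le n\eta .
$$

Theorem 1.1 is an immediate consequence. A distance of at least $c>0$ forces $n\ge c/\eta$ and $|\mathcal V|\ge2$. We then have $\sinh\varepsilon=O(\varepsilon)$ for bounded $\varepsilon$, and $\delta=O\big(\sqrt{\delta\log(|\mathcal V|/\delta)}\big)$ for $\delta\le1$.

The proof rests on the case of a single record.

**Lemma 3.2.** *If $K$ is an $(\varepsilon,\delta)$-differentially private map on $\mathcal X$, then*

$$
\mathbb E_{v\sim V}\Big[d_{\mathrm{TV}}\big(K(\mathbf P_v),K(\mathbf U)\big)\Big]\le\eta .
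$$

*Proof.* For each $v$, let $T_v$ be an event that attains $d_{\mathrm{TV}}(K(\mathbf P_v),K(\mathbf U))$. Draw $V$ and then $X\sim\mathbf P_V$, so that the marginal distribution of $X$ is $\mathbf U$. For a record $x$ and a fixed output $s$, define

$$
h(x,s)=\Pr[s\in T_V\mid X=x]-\Pr[s\in T_V]\ \in[-1,1].
$$

Given $X$, the output $K(X)$ is independent of $V$. Hence

$$
\mathbb E[h(X,K(X))]=\mathbb E_{v\sim V}\Big[\Pr[K(\mathbf P_v)\in T_v]-\Pr[K(\mathbf U)\in T_v]\Big],
$$

which is the quantity we must bound.

For any fixed $s$ we have $\mathbb E[h(X,s)]=0$. Moreover, taking $f(x)=\operatorname{sign}h(x,s)$ and using Cauchy–Schwarz in the last step,

$$
\mathbb E|h(X,s)|=\mathbb E[f(X)\,h(X,s)]=\mathbb E_{v\sim V}\Big[\mathbf 1\{s\in T_v\}\big(\mathbb E_{\mathbf P_v}f-\mathbb E_{\mathbf U}f\big)\Big]\le\nu .
$$

Now fix any record $x_0$ and draw $S\sim K(x_0)$ independently of $X$. By the last two observations, $h_+(X,S)$ and $h_-(X,S)$ have the same mean $a$, and $a\le\nu/2$.

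For each $x$, use (1) to compare $K(x)$ with $K(x_0)$, in one direction with $g=h_+(x,\cdot)$ and in the other with $g=h_-(x,\cdot)$. Averaging over $x\sim\mathbf U$ gives

$$
\mathbb E[h_+(X,K(X))]\le e^{\varepsilon}a+\delta,\qquad \mathbb E[h_-(X,K(X))]\ge e^{-\varepsilon}(a-\delta).
$$

Subtracting, $\mathbb E[h(X,K(X))]\le(e^\varepsilon-e^{-\varepsilon})a+2\delta\le\eta$. ∎

*Proof of Theorem 3.1.* The first inequality is convexity. For the second, let $K_i(x)$ be the state of $M$ after it reads $i-1$ independent samples from $\mathbf U$ followed by $x$. This map does not depend on $v$. It is $(\varepsilon,\delta)$-differentially private, because pan-privacy gives the required inequality for each fixed value of the first $i-1$ records, and we may average over those records.

Fix $v$, and let $\mathbf Q_i^v=M(\mathbf U^i,\mathbf P_v^{n-i})$. The distributions $\mathbf Q_{i-1}^v$ and $\mathbf Q_i^v$ arise from $K_i(\mathbf P_v)$ and $K_i(\mathbf U)$, respectively, by the same randomized map: resume $M$ on $n-i$ fresh samples from $\mathbf P_v$. Therefore

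$$
d_{\mathrm{TV}}\big(M(\mathbf P_v^n),M(\mathbf U^n)\big)\le\sum_{i=1}^n d_{\mathrm{TV}}(\mathbf Q_{i-1}^v,\mathbf Q_i^v)\le\sum_{i=1}^n d_{\mathrm{TV}}\big(K_i(\mathbf P_v),K_i(\mathbf U)\big).
$$

Average over $v$ and apply Lemma 3.2 to each term. ∎

This completes the proof of the main theorem. The rest of the paper recovers its applications.

### 3.1 The Bound for Robust Shuffle Privacy

The same argument applies directly to shuffle protocols, with no need to construct a pan-private simulation.

**Theorem 3.3.** *If $\Pi$ is $(\varepsilon,\delta,1/2)$-robustly private and $0\le j\le n/2$ is an integer, then*

$$
\mathbb E_{v\sim V}\Big[d_{\mathrm{TV}}\big(\Pi(\mathbf U^{n-j},\mathbf P_v^j),\Pi(\mathbf U^n)\big)\Big]\le j\eta .
$$

*Proof.* For $n-j<i\le n$, let $K_i(x)$ consist of the public coins and the shuffled messages of $i$ users, of whom one holds $x$ and the others hold independent samples from $\mathbf U$. Since $i>n/2$, robustness makes $K_i$ an $(\varepsilon,\delta)$-differentially private map.

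Let $\mathbf Q_i^v=\Pi(\mathbf U^i,\mathbf P_v^{n-i})$. Then $\mathbf Q_{i-1}^v$ and $\mathbf Q_i^v$ arise from $K_i(\mathbf P_v)$ and $K_i(\mathbf U)$ by the same map: add the messages of $n-i$ users with samples from $\mathbf P_v$, reshuffle, and run the analyzer. Sum over the $j$ values of $i$, average over $v$, and apply Lemma 3.2. ∎

### 3.2 A Family of Hard Distributions

Let $\mathcal X=\{\pm1\}^D$, and let $\mathcal F$ be a set of $N$ nonconstant parity functions on $\mathcal X$. For a *bias* $\beta\in(0,1]$, consider the $2N$ distributions

$$
\mathbf P^\beta_{\chi,b}(x)=2^{-D}\big(1+\beta b\,\chi(x)\big),\qquad \chi\in\mathcal F,\ b\in\{\pm1\}.
$$

Their average $\mathbf U$ is uniform on $\mathcal X$. Passing from $\mathbf U$ to $\mathbf P^\beta_{\chi,b}$ changes the mean of a function $f$ by $\beta b\,\mathbb E_{\mathbf U}[f\chi]$. The parities are orthonormal, so $\sum_{\chi}\mathbb E_{\mathbf U}[f\chi]^2\le\mathbb E_{\mathbf U}[f^2]\le1$ whenever $|f|\le1$. Hence

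$$
\nu\le\beta/\sqrt N. \tag{2}
$$

**Theorem 3.4.** *Consider a problem in which, for each $\chi\in\mathcal F$, no answer is correct for both $\mathbf P^{2\alpha}_{\chi,+1}$ and $\mathbf P^{2\alpha}_{\chi,-1}$. Suppose that an algorithm, given $n$ samples from any $\mathbf P^{2\alpha}_{\chi,b}$, answers correctly with probability at least $99/100$. Let $\varepsilon=O(1)$, and assume that either*

- *the algorithm is $(\varepsilon,\delta)$-pan-private and $0<\alpha\le1/2$, or*
- *it is an $(\varepsilon,\delta,1/2)$-robustly private shuffle protocol and $0<\alpha\le1/4$.*

*Then*

$$
n=\Omega\left(\frac1{\alpha\varepsilon/\sqrt N+\delta}\right). \tag{3}
$$

*Proof.* Write $v=(\chi,b)$. Each answer is correct for at most half of the indices $v$. So the output on input $\mathbf U^n$ is correct for an independent uniform $V$ with probability at most $1/2$.

In the pan-private case, Theorem 3.1 now gives $99/100\le1/2+n\eta$, and (3) follows from (2).

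In the shuffle case, write $\mathbf P_v^{2\alpha}=\frac12\mathbf P_v^{4\alpha}+\frac12\mathbf U$, and let $\eta$ refer to the family with bias $4\alpha$. Each user picks one of the two components by a fair coin. Let $J\sim\mathrm{Bin}(n,1/2)$ count those who pick the first. The order of the users does not affect the output, so given $V=v$ and $J=j$ the output has distribution $\Pi(\mathbf U^{n-j},(\mathbf P_v^{4\alpha})^j)$.

For $j\le n/2$, Theorem 3.3 shows that this output is wrong with probability at least $(1-n\eta)/2$, on average over $v$. Since $\Pr[J\le n/2]\ge1/2$, we get $1/100\ge(1-n\eta)/4$. Thus $n\eta\ge24/25$, and (3) again follows from (2). ∎

## 4 Lower Bounds for Learning and Estimation

Write $\binom d{\le k}=\sum_{i=1}^k\binom di$. For each problem below, an algorithm must succeed with probability $99/100$ on every admissible distribution.

**Theorem 4.1.** *Let $d\ge2$ and $1\le k\le d$. Under either privacy assumption of Theorem 3.4, each of the following problems requires the sample size (3), with $N$ as listed.*

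| Problem with error $\alpha$ | $N$ |
|---|---|
| $d$-wise simple hypothesis testing | $\lfloor d/2\rfloor$ |
| 1-sparse mean estimation | $d$ |
| Releasing width-$k$ parities | $\binom d{\le k}$ |
| Selection | $d$ |
| Learning width-$k$ signed parities | $\binom d{\le k}+1$ |

*In particular, $n=\Omega(\sqrt N/(\alpha\varepsilon))$ if $\delta=O(\alpha\varepsilon/\sqrt N)$ or if $\delta\ll1/n$.*

*Proof.* For each problem we choose $\mathcal F$ and check that no answer is correct for both signs. The bias is $2\alpha$ throughout.

**Simple Hypothesis Testing.** The task is to identify the input distribution among $d$ known candidates at pairwise total variation distance at least $\alpha$. Let $\mathcal F$ consist of $\lfloor d/2\rfloor$ coordinate functions. Take the $2N$ distributions as the candidates, and add $\mathbf U$ if $d$ is odd. Two candidates with densities $1+2\alpha g$ and $1+2\alpha g'$ relative to $\mathbf U$ are at distance $\alpha\,\mathbb E_{\mathbf U}|g-g'|\in\{\alpha,2\alpha\}$, so the instance is valid. Different candidates have different correct answers.

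**Sparse Mean Estimation.** The task is to estimate the mean of a distribution on $\{\pm1\}^d$ to within $\alpha$ in each coordinate, given that the mean has at most one nonzero entry. Take $\mathcal F=\{x_1,\dots,x_d\}$. No number is within $\alpha$ of both $2\alpha$ and $-2\alpha$.

**Releasing Parity Functions.** The task is to estimate the mean of every parity of at most $k$ coordinates to within $\alpha$. Let $\mathcal F$ be the nonconstant parities of this kind. The same observation applies to the estimate for $\chi$.

**Selection.** The task is to output a coordinate of $\{\pm1\}^d$ whose mean is within $\alpha$ of the largest. Take $\mathcal F=\{x_1,\dots,x_d\}$. For $\chi=x_j$ and $b=+1$, the only correct answer is $j$. For $b=-1$, that answer is wrong.

**Learning Signed Parity Functions.** Records are pairs $(x,y)\in\{\pm1\}^d\times\{\pm1\}$. The task is to predict $y$ with error less than $\alpha$ above that of the best predictor $b\prod_{j\in\ell}x_j$ with $|\ell|\le k$. Take $\mathcal F=\{y\prod_{j\in\ell}x_j:|\ell|\le k\}$. Under each distribution in the family the best error is $1/2-\alpha$, so a correct answer has error below $1/2$. The two distributions for a given $\chi$ average to $\mathbf U$, so the errors of any predictor under them sum to $1$. These errors cannot both be below $1/2$. ∎

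The last family also handles unsigned parities, with any error parameter below $\alpha$. The set $\ell$ is then the only correct answer for $b=+1$, and it is wrong for $b=-1$.

For constant $\alpha$ and $\varepsilon$, we recover the two headline bounds of [CU21] in both models: $\Omega(\sqrt d)$ for selection, and $\Omega(2^{d/2})$ for parity learning with $k=d$. Our shuffle bounds are restricted to $\alpha\le1/4$. This includes the range $\alpha<1/9$ that the proofs in [CU21] reach after their dilution by $2/9$.

## Appendix A: Theorem 1.1 Requires Bounded $\varepsilon$

Take the family of Section 3.2 on $\{\pm1\}^d$, with bias $1$ and all $2^d-1$ nonconstant parities. By (2), $\nu\le(2^d-1)^{-1/2}$.

Let $M$ store each record unchanged with probability $1/2$, and store a uniformly random string in its place otherwise. Changing a record changes the probability of any stored string by a factor of at most $2^d+1$. So $M$ is $(\varepsilon,0)$-pan-private with $\varepsilon=\ln(2^d+1)$.

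Under $\mathbf P^1_{\chi,b}$, the parity $\chi$ has mean $b/2$ on the stored strings. Under $\mathbf U$, every nonconstant parity has mean $0$. Let $M$ report whether some nonconstant parity has empirical mean above $1/4$ in absolute value. By Hoeffding's inequality and a union bound, it errs with probability at most $2^{d+1}e^{-n/32}$, so $n=O(d)$ samples suffice to distinguish the two cases. However, $1/(\varepsilon\nu)=\Omega(2^{d/2}/d)$. Hence the factor $\sinh\varepsilon$ in Theorem 3.1 cannot be replaced by $O(\varepsilon)$ when $\varepsilon$ is unbounded.
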